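\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pay}{\mathit{pay}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
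\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Model checking quantum processes against\\ arbitrary quantum environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To verify a quantum protocol, one has to bound what an adversary with unlimited quantum memory can achieve in an unlimited number of rounds. For the usual quantum Markov decision processes, such reachability questions are undecidable. In this paper we let the adversary hold a purification of the process, as is customary in quantum cryptography, and prove that quantitative model checking then becomes computable. For every process with finite-dimensional memory, quantum input and quantum output, the set of achievable outcome distributions can be computed to any precision. This includes the maximal and minimal reachability probabilities. The proof shows that \emph{eventually quasi-periodic} invariants are complete, although periodic ones are not. As a consequence, the distinguishing distance between two unitary processes is computable. We also show that the assumption on the adversary is sharp: if processes may apply a fixed non-isometric super-operator in private, whichever it is, then no approximation is possible.
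\end{abstract}

\section{Introduction}

A central goal of formal methods for quantum communication is to check automatically that a protocol behaves correctly in every environment. Gay, Nagarajan and Papanikolaou~\cite{GNP08} built a model checker for protocols restricted to stabiliser states. Feng, Deng and Ying~\cite{FDY14} removed the dependence on concrete states by introducing super-operator weighted transition systems, and proposed to use them for model checking protocols. This programme has been carried out for closed systems, in the form of quantum Markov chains~\cite{FYY13,YFYY13}. A protocol, however, is open, since it receives messages from a party about which nothing may be assumed. Classically, such a party is modelled by a scheduler that sees the whole state of a Markov decision process (MDP), and reachability probabilities are found by linear programming~\cite{Pu94}. In the quantum MDPs of~\cite{BBA14,YY18}, the scheduler chooses classical actions on the basis of measurement outcomes, and basic reachability problems are undecidable. With arbitrary super-operators as actions, such models contain probabilistic automata, whose optimal acceptance probability cannot even be approximated~\cite{CL89,MHC03}.

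Quantum cryptography suggests a different counterpart of the fully informed scheduler: an adversary that holds a purification of the honest party's memory. For a bounded number of rounds, its optimal success probability is given by a semidefinite program. This observation is due to Kitaev (see~\cite{ABDR04}) and, for query algorithms, to Barnum, Saks and Szegedy~\cite{BSS03}; Le Gall et al.~\cite{LLNW24} use it for space-bounded verifiers. For unboundedly many rounds, the closest work is that of Yolcu~\cite{Yo22} and of Belovs and Yolcu~\cite{BY23}. They characterise approximate state conversion by a single semidefinite program, provided that the system has an \emph{idle} input on which it acts as the identity, and which may be used in superposition with other inputs. Mochon~\cite{Mo07} had eliminated time from coin flipping protocols in a similar way. Discounted costs under quantum controllers are studied in~\cite{SSY24}, and unitary automata with classical input in~\cite{BJKP05,DJK05}.

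These results leave the general undiscounted problem open. Bounded-round programs approach the optimal success probability from below, but give no indication of when to stop. This matters, because some attacks, such as the Zeno attack on Wiesner's money~\cite{NSBU16}, become effective only over many rounds. A protocol need not offer an idle input, and adding one can change the answer (Example~\ref{exm:revisited}). Nor does discretisation help, because the answer is discontinuous in the matrix entries of the protocol. In this paper we solve the problem with no assumption on the process beyond finite memory. More precisely, we obtain
\begin{itemize}
\item an algorithm that computes, to any precision, the set of outcome distributions which a purifying environment can achieve, with non-termination counted as an outcome (Theorem~\ref{thm:main});
\item a sound and complete proof method for upper bounds, by invariants that are eventually quasi-periodic in time (Theorem~\ref{thm:complete}). It rests on a general theorem about paths in convex relations (Theorem~\ref{thm:closing});
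\item the computability of the distinguishing distance between unitary processes with memory (Corollary~\ref{cor:distance});
\item a dichotomy: when processes may apply a fixed trace-preserving super-operator whose discarded system is withheld from the environment, the problem is computable if that super-operator is an isometry, and inapproximable otherwise (Theorem~\ref{thm:dichotomy}).
\end{itemize}
The computed set is exact for processes that discard nothing in private. For any other process it contains everything that an actual context can achieve, so the resulting security bounds are sound. We do not give a bound on the running time of the algorithm.

The paper proceeds as follows. Section~2 fixes notation and lists the classical results that we use. Section~3 defines processes and environments. Section~4 studies quasi-periodic paths in convex relations, independently of quantum theory. Section~5 introduces invariants and proves their completeness, and Section~6 derives the algorithm. Section~7 establishes the limits of computability. Section~8 lists some open problems.

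\section{Preliminaries}

\subsection{Operators and purifications}

We refer to~\cite{Wa18} for the standard material in this subsection. We write $\cL(H)$ for the operators on a Hilbert space $H$, $\leq$ for the L\"owner order, $\one$ for the identity, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Identity tensor factors are often omitted. A \emph{super-operator} is a completely positive map $\cB$, and its dual $\cB^*$ is defined by $\tr(Z\cB(\xi))=\tr(\cB^*(Z)\xi)$. If $\cB:\cL(X)\to\cL(H)$ is trace-nonincreasing, it has a \emph{dilation}, that is, a contraction $V:X\to H\otimes O$ with $\cB(\xi)=\tr_O(V\xi V^\dag)$. Then $V^\dag V=\cB^*(\one)$.

A vector $\psi\in H\otimes E$ \emph{purifies} a positive operator $\rho$ on $H$ if $\tr_E\proj{\psi}=\rho$. Neither is required to be normalised. We use two facts.
\begin{itemize}
\item[(P1)] If $\xi\geq0$ acts on $H\otimes I$ and $\psi\in H\otimes E$ purifies $\tr_I\xi$, then there are a space $F$ and an isometry $W:E\to I\otimes F$ such that $W\psi$ purifies $\xi$.
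\item[(P2)] The vector $\sum_i\sqrt\rho\ket i\otimes\ket i$ purifies $\rho$. The vectors so obtained from $\rho$ and $\sigma$ are at distance $\|\sqrt\rho-\sqrt\sigma\|_2$.
\end{itemize}

\subsection{Tools from logic, convexity and dynamics}

All matrices given to an algorithm have algebraic entries, and Hermitian matrices are identified with real vectors. A set is \emph{semialgebraic} if it is defined by a first-order formula over the ordered field $\R$ with algebraic constants. Such sets are given to algorithms by their formulas. Sentences of this language are decidable~\cite{Ta51}. Positivity and square roots of matrices are definable in it.

We need the following case of the minimax theorem~\cite{Si58}. If $A$ and $B$ are nonempty convex sets in finite dimension, $A$ is compact, and $\Phi(a,b)$ is affine in each argument, then $\min_a\sup_b\Phi=\sup_b\min_a\Phi$.

A point $w$ is \emph{uniformly recurrent} for a homeomorphism $T$ if, for each neighbourhood of $w$, the set of $t\in\Z$ for which $T^tw$ lies in that neighbourhood has bounded gaps. Every homeomorphism of a nonempty compact metric space has such a point, and for a rotation of a torus every point is one~\cite[Chapter~1]{Fu81}.

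Finally, we fix an \emph{invariant mean} $\mean$. This is a positive, shift-invariant linear functional on the bounded real sequences indexed by $\Z$, with $\mean(1)=1$. It is applied coordinatewise to complex and vector sequences, and $\mean_s$ denotes the mean in the variable $s$. A set with bounded gaps has positive mean, because finitely many of its translates cover $\Z$. If $K\geq0$ and $\mean(K)=1$, then $\mean(Kf)$ lies in the closed convex hull of the values of $f$, by separation. The mean occurs only in proofs.

\section{Open quantum processes and their semantics}

\subsection{Processes and environments}

\begin{definition}\label{def:process}
An \emph{open quantum process}, or simply a \emph{process}, is a tuple $P=(H,I,\cB,R_1,\dots,R_k,\rin)$, where
\begin{enumerate}
\item $H$ and $I$ are finite-dimensional Hilbert spaces, the \emph{memory} and the \emph{input};
\item $\cB:\cL(H\otimes I)\to\cL(H)$ is a super-operator, and $R_1,\dots,R_k$ are positive operators on $H\otimes I$ with $\cB^*(\one)+\sum_jR_j=\one$;
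\item $\rin$ is a density operator on $H$, the initial state.
\end{enumerate}
\end{definition}

In each round the process receives an input. If memory and input are in the joint state $\xi$, it halts with outcome $j$ with probability $\tr(R_j\xi)$. Otherwise it continues, with unnormalised memory state $\cB(\xi)$. Fix a dilation $V:H\otimes I\to H\otimes O$ of $\cB$. The system $O$ is the \emph{output}, and consists of everything that leaves the process in a round.

\begin{definition}\label{def:env}
An \emph{environment} consists of a purification $\psi_0\in H\otimes E_0$ of $\rin$ and isometries $W_t:E_t\to I\otimes F_t$ for $t\geq0$, where $E_{t+1}=O\otimes F_t$. It determines the vectors $\psi_{t+1}=VW_t\psi_t$ and the \emph{outcome distribution} $(o_1,\dots,o_k,o_\infty)$ given by
\[
o_j=\sum_{t\geq0}\|R_j^{1/2}W_t\psi_t\|^2,\qquad o_\infty=\lim_{t\to\infty}\|\psi_t\|^2 .
\]
The closure of the set of all outcome distributions is denoted by $\Out(P)$.
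\end{definition}

The spaces $E_t$ are unrestricted. Measurements, random choices and general super-operators of the environment are covered by dilating them. A context that has access to only part of $O$ is an environment that ignores the rest. A secret key drawn at the start is modelled by keeping both the key and its purification inside $H$.

\subsection{Runs}

A \emph{run from} $\sigma\geq0$ is a sequence $\xi=(\xi_t)_{t\geq0}$ of positive operators on $H\otimes I$ with
\[
\tr_I\xi_0=\sigma,\qquad \tr_I\xi_{t+1}=\cB(\xi_t).
\]
Its \emph{states} are $\rho_t=\tr_I\xi_t$. A \emph{finite run} of length $n\geq1$ is an initial segment $\xi_0,\dots,\xi_{n-1}$, and it ends in $\rho_n=\cB(\xi_{n-1})$. The next lemma is the observation behind the bounded-round programs of~\cite{ABDR04,BSS03}.

\begin{lemma}\label{lem:runs}
For any purification $\psi_0$ of $\sigma$ and any isometries $W_t$ as above, the reduced operators of $W_t\psi_t$ on $H\otimes I$ form a run from $\sigma$. Conversely, every run from $\sigma$ arises in this way, from any prescribed purification $\psi_0$.
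\end{lemma}
\begin{proof}
Let $\xi_t$ be the reduced operator of $W_t\psi_t$. Since $W_t$ does not act on $H$, the vector $\psi_t$ purifies $\tr_I\xi_t$. The vector $\psi_{t+1}$ purifies $\cB(\xi_t)$. This proves the first claim. For the second, choose $W_0,W_1,\dots$ in turn by (P1).
\end{proof}

Thus $o_j=\sum_t\tr(R_j\xi_t)$ and $o_\infty=\lim_t\tr\,\xi_t$, where $\xi$ ranges over the runs from $\rin$. In particular, $\Out(P)$ is convex and does not depend on the dilation.

An \emph{objective} is a tuple of rational weights $c_1,\dots,c_k,c_\infty\in[0,1]$. Given an objective, put $R=\sum_{j=1}^kc_jR_j$, so that $R\geq0$ and $R+\cB^*(\one)\leq\one$. Define
\[
\pay(\xi)=\sum_{t\geq0}\tr(R\xi_t)+c_\infty\lim_{t\to\infty}\tr\,\xi_t,\qquad
\val=\sup\{\pay(\xi):\xi\text{ is a run from }\rin\}.
\]
Then $0\leq\val\leq1$. If $c_1=1$ and all other weights vanish, $\val$ is the maximal probability of outcome~$1$. If $c_1=0$ and all other weights are $1$, then $1-\val$ is its minimal probability.

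\begin{example}
Take a finite super-operator weighted transition system~\cite{FDY14} with state set $S$, action set $A$ and quantum register $G$, and let its transitions also consume a quantum input $Q$. So for $s\in S$ and $a\in A$ there are super-operators $\Delta_{s,a}(s'):\cL(G\otimes Q)\to\cL(G)$ whose sum over $s'\in S$ is trace-preserving. For a target set $T\subseteq S$, put $H=\C^S\otimes G$, $I=\C^A\otimes Q$,
\[
\cB(\xi)=\sum_{s,a}\sum_{s'\notin T}\proj{s'}\otimes\Delta_{s,a}(s')\big(\bra{s,a}\xi\ket{s,a}\big),
\]
and $R_1=\one-\cB^*(\one)$. Outcome $1$ is the event of entering $T$. If $I$ is one-dimensional, the process is a quantum Markov chain. If $G$ and $Q$ are one-dimensional, it is an MDP, and the diagonal of $\xi_t$ lists the state-action probabilities of a scheduler at time $t$. The model therefore extends both.
\end{example}

\begin{example}\label{exm:qutrit}
Let $H=\C^3$, and let $I$ have basis $\{\go,\stp\}$. Put
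\[
U=\mathrm{diag}(1,e^{i\theta},e^{2i\theta}),\qquad \psi=(1,1,1)/\sqrt3,\qquad \phi=(1,1,-1)/\sqrt3 .
\]
The process starts in $\psi$. On input $\go$ it applies $U$, and on input $\stp$ it halts and tests for $\phi$:
\[
\cB(\xi)=U\bra\go\xi\ket\go U^\dag,\qquad R_1=\proj\phi\otimes\proj\stp,\qquad R_2=(\one-\proj\phi)\otimes\proj\stp .
\]
Take $c_1=1$ and $c_2=c_\infty=0$. The diagonal blocks of $\xi_t$ are bounded by $\rho_t$, so by induction they are multiples of the projector onto $U^t\psi$. Hence
\[
\val=\sup_t|\bra\phi U^t\ket\psi|^2=\sup_t\,(1+4\sin^2t\theta)/9 .
\]
This is $1/9$ for $\theta=0$, and $5/9$ whenever $e^{i\theta}$ is not a root of unity. So the value is discontinuous in the entries of the process.
\end{example}

\section{Quasi-periodic paths}

A sequence in $\R^d$ is \emph{quasi-periodic} if it has the form $f_t=\sum_{l=1}^p\lambda_l^tb_l$ with $|\lambda_l|=1$ and $b_l\in\C^d$. It is \emph{eventually quasi-periodic} if it agrees with such a sequence for all large $t$. A \emph{path} in a relation $\Gamma\subseteq\R^d\times\R^d$ is a sequence $(y_t)_{t\geq0}$ with $(y_t,y_{t+1})\in\Gamma$ for all $t$.

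\subsection{Paths in convex relations}

We show that any path in a compact convex relation can be made eventually quasi-periodic at the cost of one arbitrarily small jump. The idea of passing to a recurrent part on which the dynamics is linear recalls the von Neumann facet of turnpike theory~\cite{Mc76}. The two lemmas below are forms of deadbeat feedback~\cite{So98} and of the Bochner--Fej\'er kernel~\cite{Be32}, and we include their proofs.

\begin{lemma}\label{lem:deadbeat}
Let $X$ be a subspace of $\R^d$, and let $L\subseteq X\times X$ be a subspace whose two projections to $X$ are onto. Put $N=\{u:(0,u)\in L\}$. Then there is a linear map $M:X\to X$ such that
\[
L=\{(x,Mx+u):x\in X,\ u\in N\}\qquad\text{and}\qquad M^dN=\{0\}.
\]
\end{lemma}
\begin{proof}
Let $N'=\{x:(x,0)\in L\}$. Both $N$ and $N'$ have dimension $\dim L-\dim X$. Define $D_0=\{0\}$ and
\[
D_{i+1}=\{x:(x,y)\in L\text{ for some }y\in D_i\}.
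\]
These subspaces increase, and $D:=D_d=D_{d+1}$. Consider $L\cap(X\times D)$. Its second projection has image $D$ and kernel $N'\times\{0\}$. Its first projection has image $D_{d+1}=D$ and kernel $\{0\}\times(N\cap D)$. So $\dim(N\cap D)=\dim N'=\dim N$, which means that $N\subseteq D$.

Choose a basis of $X$ that contains a basis of each $D_i$. For each basis vector $e$, choose $Me$ with $(e,Me)\in L$. If $e\in D_i\setminus D_{i-1}$, choose it in $D_{i-1}$. The graph of $M$ lies in $L$, which gives the first equation. Moreover $MD_i\subseteq D_{i-1}$, so $M^dD=\{0\}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\lambda_1,\dots,\lambda_p$ have modulus $1$, and let $\gamma>0$. There is a quasi-periodic sequence $K:\Z\to[0,\infty)$ with $\mean(K)=1$ and $|\mean_s(K(s)\lambda_l^s)-1|\leq\gamma$ for all $l$.
\end{lemma}
\begin{proof}
The sequence $g(s)=\prod_l(1+\mathrm{Re}\,\lambda_l^s)/2$ is quasi-periodic, takes values in $[0,1]$, and has $g(0)=1$. Fix $0<\beta<1$ with $2\sqrt\beta\leq\gamma/2$. By uniform recurrence, the set where $g\geq1-\beta/2$ has some mean $\alpha>0$. Put $K=g^q/\mean(g^q)$ for a positive integer $q$.

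Where $g(s)\geq1-\beta$, we have $|\lambda_l^s-1|\leq2\sqrt\beta$ for all $l$. Elsewhere $K(s)\leq\alpha^{-1}\big((1-\beta)/(1-\beta/2)\big)^q$, which is at most $\gamma/4$ when $q$ is large. Then $\mean_s(K(s)|\lambda_l^s-1|)\leq\gamma$.
\end{proof}

\begin{theorem}\label{thm:closing}
Let $(x_t)_{t\geq0}$ be a bounded sequence in $\R^d$, and let $\Gamma$ be a compact convex set containing all limit points of the pairs $(x_t,x_{t+1})$. For every $\delta>0$ there is an eventually quasi-periodic path $y$ in $\Gamma$ such that $\|y_0-x_n\|<\delta$ for infinitely many $n$.
\end{theorem}
\begin{proof}
\emph{Step 1: a recurrent limit.} Let $\Omega$ be the set of sequences $(w_t)_{t\in\Z}$ such that, for some $n_i\to\infty$, we have $w_t=\lim_ix_{n_i+t}$ for all $t$. It is nonempty and compact in the product topology, and the shift is a homeomorphism of it. Choose a uniformly recurrent $w\in\Omega$. Let $\Gamma'\subseteq\Gamma$ be the closed convex hull of the pairs $(w_t,w_{t+1})$, and put $z=\mean(w)$. By shift invariance, $(z,z)$ is the mean of these pairs, so it lies in $\Gamma'$.

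In fact $(z,z)$ lies in the relative interior of $\Gamma'$. Otherwise some affine function $\ell$ is nonnegative on $\Gamma'$, vanishes at $(z,z)$, and is positive at some pair $(w_s,w_{s+1})$. By uniform recurrence, $\ell(w_t,w_{t+1})$ then exceeds a positive constant on a set with bounded gaps. So its mean is positive, although that mean equals $\ell(z,z)=0$.

After a translation we may assume $z=0$. Let $L$ be the linear span of $\Gamma'$. There is $r>0$ such that $\Gamma'$ contains all vectors of $L$ of norm at most $r$. By convexity, for $0<\eta<1$,
\begin{equation}\label{eq:margin}
f\in\Gamma',\quad e\in L,\quad\|e\|\leq\eta r\qquad\Longrightarrow\qquad(1-\eta)(f+e)\in\Gamma'.
\end{equation}
Fix $\eta$ with $\eta\|w_0\|<\delta/2$.

\emph{Step 2: linear dynamics.} Let $X$ be the span of all $w_t$. Since $w$ is two-sided, both projections of $L$ are onto $X$. Take $M$ and $N$ from Lemma~\ref{lem:deadbeat}, and put
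\[
u_t=w_{t+1}-Mw_t\in N,\qquad v_t=M^dw_{t-d}.
\]
Both sequences are bounded. We have $v_{t+1}=Mv_t$ because $M^dN=\{0\}$, and
\begin{equation}\label{eq:decomp}
w_t=v_t+\sum_{j=1}^dM^{j-1}u_{t-j}.
\end{equation}
Decompose $v_t$ along the generalised eigenspaces of $M$. The component for the eigenvalue $0$ vanishes, as $v_t$ is in the range of $M^d$. The component for an eigenvalue $\lambda\neq0$ is $\lambda^t$ times a polynomial in $t$. It is bounded on $\Z$, so it vanishes unless $|\lambda|=1$ and the polynomial is constant. Hence $v_t=\sum_{l=1}^p\lambda_l^tb_l$ is quasi-periodic.

\emph{Step 3: averaging.} Let $\gamma>0$, and take $K$ from Lemma~\ref{lem:kernel} for these $\lambda_l$. For a bounded sequence $f$, define
\[
f'_t=\mean_s\big(K(s)f_{t+s}\big)=\mean_s\big(K(s-t)f_s\big).
\]
The second expression shows that $f'$ is quasi-periodic, because $K$ is. The operation $f\mapsto f'$ commutes with shifts and linear maps, and $f'$ takes values in the closed convex hull of the values of $f$. Therefore $(w'_t,w'_{t+1})\in\Gamma'$ and $u'_t\in N$, the sequences $w'$ and $u'$ are bounded independently of $\gamma$, and (\ref{eq:decomp}) holds for $w',v',u'$. Moreover, $\|v'_t-v_t\|\leq\gamma\sum_l\|b_l\|$ for all $t$.

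\emph{Step 4: interpolation.} For a positive integer $J$, put $a_t=\min(1,\max(0,t/J))$ and
\[
\tilde u_t=(1-a_t)u_t+a_tu'_t,\qquad \tilde y_t=v_t+\sum_{j=1}^dM^{j-1}\tilde u_{t-j}.
\]
Then $\tilde y_{t+1}=M\tilde y_t+\tilde u_t$, so $(\tilde y_t,\tilde y_{t+1})\in L$. Also $\tilde y_0=w_0$, and $\tilde y$ is quasi-periodic for $t\geq J+d$. By (\ref{eq:decomp}),
\[
\tilde y_t-\big((1-a_t)w_t+a_tw'_t\big)=a_t(v_t-v'_t)+\sum_{j=1}^d(a_{t-j}-a_t)M^{j-1}(u'_{t-j}-u_{t-j}).
\]
The right-hand side is $O(\gamma+1/J)$, with a constant independent of $t$, $\gamma$ and $J$. Since $|a_{t+1}-a_t|\leq1/J$, it follows that $(\tilde y_t,\tilde y_{t+1})=f_t+e_t$, where
\[
f_t=(1-a_t)(w_t,w_{t+1})+a_t(w'_t,w'_{t+1})\in\Gamma'\qquad\text{and}\qquad\|e_t\|=O(\gamma+1/J).
\]
Here $e_t\in L$, being a difference of two vectors of $L$. Choose $\gamma$ and $J$ so that $\|e_t\|\leq\eta r$ for all $t$. By (\ref{eq:margin}), $y=(1-\eta)\tilde y$ is a path in $\Gamma'$. It is eventually quasi-periodic, and $y_0$ is within $\delta/2$ of $w_0$, which is a limit point of $x$.
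\end{proof}

\subsection{Finding quasi-periodic paths}

The next lemma uses the fact that orbits of compact groups of matrices are algebraic sets, as was done for quantum automata in~\cite{BJKP05,DJK05}.

\begin{lemma}\label{lem:search}
There is a procedure $\mathbf{Search}(\Gamma,A)$ which, given a closed semialgebraic $\Gamma\subseteq\R^d\times\R^d$ and a semialgebraic $A\subseteq\R^d$, halts if and only if $\Gamma$ has an eventually quasi-periodic path starting in $A$.
\end{lemma}
\begin{proof}
For positive integers $n,l,q$, consider the following first-order sentence. There exist $y_0,\dots,y_n\in\R^d$, an orthogonal $l\times l$ matrix $U$, a $d\times l$ matrix $G$, a vector $v\in\R^l$, and a polynomial $p$ on $\R^l$ of degree at most $q$, such that
\begin{enumerate}
\item $y_0\in A$, $(y_t,y_{t+1})\in\Gamma$ for $t<n$, $y_n=Gv$, and $p(v)=0$;
\item for all $x\in\R^l$, if $p(x)=0$ then $p(Ux)=0$ and $(Gx,GUx)\in\Gamma$.
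\end{enumerate}
The procedure decides these sentences one after another and halts at the first true one. If it halts, then $y_{n+t}=GU^tv$ defines the required path.

Conversely, suppose that such a path exists. Taking real parts, we can write its tail as $y_{n+t}=GU^tv$, with $U$ a direct sum of plane rotations. The closure $\mathcal G$ of $\{U^t:t\geq0\}$ is a compact group. The orbit $Y=\mathcal Gv$ is invariant under $U$, and $(Gx,GUx)\in\Gamma$ for all $x\in Y$ because $\Gamma$ is closed. It remains to show that $Y$ is the zero set of a polynomial.

If $x\notin Y$, then $\mathcal Gx$ and $Y$ are disjoint compact sets. By the Stone--Weierstrass theorem, some polynomial is negative on $Y$ and positive on $\mathcal Gx$. Average it over $\mathcal G$ and subtract the constant value of the average on $Y$. The result vanishes on $Y$ but not at $x$. So $Y$ is the common zero set of a family of polynomials. By Hilbert's basis theorem finitely many suffice, and we let $p$ be the sum of their squares.
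\end{proof}

\section{Invariants for open quantum processes}

Throughout this section, a process and an objective are fixed.

\subsection{Definition and soundness}

A finite or infinite run is \emph{lossless} if all its states have the same trace, so that the process never halts along it. Let $\cS_m$ be the set of $\sigma\geq0$ that have a lossless run of length $m$, and let $\cS$ be the set of those that have an infinite lossless run. These sets are convex cones, and each $\cS_m$ is semialgebraic.

\begin{lemma}\label{lem:lossless}
The cones $\cS_m$ are closed and decreasing, and their intersection is $\cS$. Every limit point of the states of a run lies in $\cS$.
\end{lemma}
\begin{proof}
The entries of a run from $\sigma$ have trace at most $\tr\,\sigma$, and the conditions defining lossless runs are closed. The first statement follows by compactness and a diagonal argument. For the second, suppose $\rho_{n_i}\to\sigma$, and pass to a subsequence along which $\xi_{n_i+t}$ converges for every $t$. The limit is a run from $\sigma$, and all its states have trace $\lim_t\tr\,\rho_t$.
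\end{proof}

\begin{definition}\label{def:inv}
For positive integers $\kappa$ and $m$, let $\Gamma_{\kappa,m}$ be the set of pairs $(Z,Z')$ of operators on $H$ such that
\begin{enumerate}
\item $0\leq Z\leq\kappa\one$ and $0\leq Z'\leq\kappa\one$;
\item $Z\otimes\one\geq\cB^*(Z')+R$;
\item $\tr(Z\sigma)\geq c_\infty\tr\,\sigma$ for all $\sigma\in\cS_m$.
\end{enumerate}
An \emph{invariant} is a path $(Z_t)_{t\geq0}$ in some $\Gamma_{\kappa,m}$. Its \emph{bound} is $\tr(Z_0\rin)$.
\end{definition}

Each $\Gamma_{\kappa,m}$ is compact, convex and semialgebraic. Clause~2 is the constraint in Kitaev's dual program~\cite{ABDR04}. Clause~3 accounts for non-termination, and is automatic when $c_\infty=0$.

\begin{lemma}\label{lem:sound}
The bound of every invariant is at least $\val$.
\end{lemma}
\begin{proof}
Let $\xi$ be a run from $\rin$. Clause~2 gives $\tr(Z_t\rho_t)\geq\tr(R\xi_t)+\tr(Z_{t+1}\rho_{t+1})$. Hence
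\[
\tr(Z_0\rin)\geq\sum_{t<n}\tr(R\xi_t)+\tr(Z_n\rho_n).
\]
Let $n\to\infty$ along a subsequence on which $(Z_n,\rho_n)$ converges, say to $(Z,\sigma)$. By Lemma~\ref{lem:lossless} and Clause~3, $\tr(Z\sigma)\geq c_\infty\tr\,\sigma=c_\infty\lim_t\tr\,\xi_t$. So $\tr(Z_0\rin)\geq\pay(\xi)$.
\end{proof}

\subsection{Completeness}

Duality provides operators $Z_t$ for every finite horizon. To apply Theorem~\ref{thm:closing}, we need a bound on their norms that is independent of the horizon. It comes from the next lemma, which says that injecting a little probability mass has little effect, however many rounds the injection is spread over. The case of a single injection at the start underlies the catalyst arguments of~\cite{BY23,Mo07,Yo22}.

\begin{lemma}\label{lem:inject}
Let $\Delta_0,\Delta_1,\dots$ be positive operators on $H$, only finitely many of them nonzero, and put $\delta=\sum_t\tr\,\Delta_t$. Suppose that positive operators $\xi_t$ on $H\otimes I$ satisfy
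\[
\tr_I\xi_0\leq\rin+\Delta_0,\qquad\tr_I\xi_{t+1}\leq\cB(\xi_t)+\Delta_{t+1}.
\]
Then $\pay(\xi)\leq(\sqrt\val+\sqrt\delta)^2$, where $\pay$ is defined by the same formula as for runs.
\end{lemma}
\begin{proof}
The sequence $\tr\,\xi_t$ is eventually nonincreasing, so $\pay(\xi)$ is defined. Fix a density operator $\iota$ on $I$. For $t=0,1,\dots$ in turn, add to $\xi_t$ the operator $D\otimes\iota$, where $D\geq0$ is the current slack in the inequality for $\tr_I\xi_t$. This preserves the later inequalities and does not decrease $\pay(\xi)$. We may thus assume that all the inequalities are equalities.

Choose a purification $\psi_0\in H\otimes E$ of $\rin$, and purifications $g_t\in H\otimes G_t$ of $\Delta_t$. Put $E_0=E\oplus G_0$ and $\chi_0=g_0$. Since $E$ and $G_0$ are orthogonal, $\psi_0+\chi_0$ purifies $\tr_I\xi_0$. Suppose inductively that $\psi_t+\chi_t\in H\otimes E_t$ purifies $\tr_I\xi_t$. By (P1), choose an isometry $W_t:E_t\to I\otimes F_t$ such that $W_t(\psi_t+\chi_t)$ purifies $\xi_t$. Put
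\[
E_{t+1}=(O\otimes F_t)\oplus G_{t+1},\qquad\psi_{t+1}=VW_t\psi_t,\qquad\chi_{t+1}=VW_t\chi_t+g_{t+1}.
\]
Then $\psi_{t+1}+\chi_{t+1}$ purifies $\cB(\xi_t)+\Delta_{t+1}=\tr_I\xi_{t+1}$.

On sequences $f$ with $f_t\in H\otimes E_t$, consider the seminorms
\[
\nu_n(f)=\Big(\sum_{t<n}\|R^{1/2}W_tf_t\|^2+c_\infty\|f_n\|^2\Big)^{1/2}.
\]
As $n\to\infty$, we have $\nu_n(\psi+\chi)^2\to\pay(\xi)$. The vectors $\psi_t$ are produced by an environment, so $\lim_n\nu_n(\psi)^2\leq\val$. Finally, $g_{t+1}$ is orthogonal to $VW_t\chi_t$, and $V^\dag V+R\leq\one$. Therefore
\[
\|\chi_{t+1}\|^2+\|R^{1/2}W_t\chi_t\|^2\leq\|\chi_t\|^2+\tr\,\Delta_{t+1}.
\]
Summing over $t<n$ gives $\nu_n(\chi)^2\leq\delta$. The triangle inequality for $\nu_n$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:bounded}
For every $0<\eps<1$ there is an invariant with bound at most $\val+2\eps$.
\end{lemma}
\begin{proof}
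Choose an integer $\kappa\geq1+1/\eps$. Since $\val\leq1$, for every $\delta\geq0$ we have
\begin{equation}\label{eq:young}
(\sqrt\val+\sqrt\delta)^2\leq\val+\eps+\kappa\delta .
\end{equation}
Fix $n\geq1$. Let $Z=(Z_t)_{t<n}$ range over tuples with $0\leq Z_t\leq\kappa\one$, and put $Z_n=0$. Let $x=(\xi_t,\sigma_t)_{t<n}$ range over tuples with $\xi_t\geq0$ and $\sigma_t\in\cS$. Write $\pi_0=\rin$ and $\pi_t=\cB(\xi_{t-1})$ for $t\geq1$. Define
\begin{align}
\Phi(Z,x)&=\sum_{t<n}\Big[\tr(R\xi_t)+c_\infty\tr\,\sigma_t+\tr\big(Z_t(\pi_t-\tr_I\xi_t-\sigma_t)\big)\Big]\label{eq:lag1}\\
&=\tr(Z_0\rin)+\sum_{t<n}\Big[\tr\big((R+\cB^*(Z_{t+1})-Z_t\otimes\one)\xi_t\big)+\tr\big((c_\infty\one-Z_t)\sigma_t\big)\Big].\label{eq:lag2}
\end{align}

Given $x$, let $\Delta_t$ be the positive part of $\tr_I\xi_t+\sigma_t-\pi_t$, and let $\delta=\sum_{t<n}\tr\,\Delta_t$. By (\ref{eq:lag1}),
\[
\min_Z\Phi(Z,x)=\sum_{t<n}\big[\tr(R\xi_t)+c_\infty\tr\,\sigma_t\big]-\kappa\delta .
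\]
For each $s<n$, take an infinite lossless run $\zeta^s$ from $\sigma_s$. Put $\xi_t=0$ and $\Delta_t=0$ for $t\geq n$, and define
\[
\tilde\xi_t=\xi_t+\sum_{s\leq\min(t,n-1)}\zeta^s_{t-s}.
\]
Since $\tr_I\xi_t+\sigma_t\leq\pi_t+\Delta_t$ for $t<n$, the sequence $\tilde\xi$ satisfies the hypotheses of Lemma~\ref{lem:inject}. Also $\lim_t\tr\,\tilde\xi_t=\sum_{s<n}\tr\,\sigma_s$. Hence $\min_Z\Phi(Z,x)\leq\pay(\tilde\xi)-\kappa\delta$, and this is at most $\val+\eps$ by that lemma and (\ref{eq:young}).

By the minimax theorem, some $Z$ satisfies $\sup_x\Phi(Z,x)\leq\val+\eps$. As $x$ ranges over a cone, (\ref{eq:lag2}) shows that $\tr(Z_0\rin)\leq\val+\eps$, and that for $t<n$,
\begin{equation}\label{eq:dual}
Z_t\otimes\one\geq\cB^*(Z_{t+1})+R,\qquad\tr(Z_t\sigma)\geq c_\infty\tr\,\sigma\quad\text{for all }\sigma\in\cS .
\end{equation}
The number $\kappa$ does not depend on $n$. A diagonal argument therefore yields an infinite sequence with $0\leq Z_t\leq\kappa\one$ and $\tr(Z_0\rin)\leq\val+\eps$ that satisfies (\ref{eq:dual}) for all $t$.

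By Lemma~\ref{lem:lossless} and compactness, there is $m$ such that every density operator in $\cS_m$ is within trace norm $\eps/\kappa$ of a density operator in $\cS$. So each $Z_t+\eps\one$ satisfies Clause~3 for this $m$. Adding $\eps\one$ to all $Z_t$ preserves Clause~2, since $\cB^*(\one)\leq\one$. Thus $(Z_t+\eps\one)_{t\geq0}$ is a path in $\Gamma_{\kappa+1,m}$, with bound at most $\val+2\eps$.
\end{proof}

We can now prove that invariants with a finite description suffice.

\begin{theorem}\label{thm:complete}
The value $\val$ is the infimum of the bounds of the eventually quasi-periodic invariants.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound}, no bound is below $\val$. Let $0<\eps<1$, and let $(Z_t)$ be a path in $\Gamma_{\kappa,m}$ with bound at most $\val+2\eps$, as given by Lemma~\ref{lem:bounded}. By Theorem~\ref{thm:closing}, there are $n\geq1$ and an eventually quasi-periodic path $(Y_t)$ in $\Gamma_{\kappa,m}$ with $Y_0\leq Z_n+\eps\one$. Define
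\[
Z'_t=Z_t+\eps\one\quad(t<n),\qquad Z'_{n+t}=Y_t\quad(t\geq0).
\]
For $t<n$ we have $Z'_{t+1}\leq Z_{t+1}+\eps\one$, and hence
\[
\cB^*(Z'_{t+1})+R\leq\cB^*(Z_{t+1})+R+\eps\one\leq Z'_t\otimes\one .
\]
So $Z'$ is an eventually quasi-periodic path in $\Gamma_{\kappa+1,m}$, with bound at most $\val+3\eps$.
\end{proof}

\begin{example}[Example~\ref{exm:qutrit} revisited]\label{exm:revisited}
Let $e^{i\theta}=(3+4i)/5$, which is not a root of unity, so that $\val=5/9$. We show that every eventually periodic invariant, and in particular every constant one, has bound at least $1$.

Clause~2 implies $Z_t\geq U^\dag Z_{t+1}U$ and $Z_t\geq\proj\phi$. Suppose $Z_{t+p}=Z_t$ with $p\geq1$. Then $Z_t-U^{-p}Z_tU^p$ is positive and has trace zero, so $Z_t$ commutes with $U^p$. The eigenvalues of $U^p$ are distinct, so $Z_t$ is diagonal. Therefore
\[
\bra\psi Z_0\ket\psi\geq\bra\psi U^{-t}Z_tU^t\ket\psi=\tfrac13\tr\,Z_t=\bra\phi Z_t\ket\phi\geq1 .
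\]

The example also shows the effect of an idle input. The matrix $\proj\phi-\proj\psi$ has zero diagonal, so it equals $UAU^\dag-A$ for some Hermitian $A$. Adding a multiple of $\one$, we may take $A\geq0$. This is the feasibility condition of~\cite{Yo22}, under which an environment with an idle input can steer $\psi$ arbitrarily close to $\phi$. The idle input thus raises the value from $5/9$ to $1$.
\end{example}

\section{An algorithm for model checking}

\subsection{Computing the outcome set}

When $c_\infty>0$, lower bounds also need a certificate, because no finite run witnesses non-termination. Let
\[
\Lambda=\{(\tr_I\xi,\cB(\xi)):\xi\geq0,\ \tr\,\cB(\xi)=\tr\,\xi\leq1\}.
\]
This relation is compact, convex and semialgebraic, and its paths are state sequences of lossless runs. For $n\geq1$ and a rational $\lambda$, let $A_{n,\lambda}$ be the semialgebraic set of all $\sigma\geq0$ with $\tr\,\sigma\leq1$ such that some finite run $\xi_0,\dots,\xi_{n-1}$ from $\rin$, ending in $\rho_n$, satisfies
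\begin{equation}\label{eq:lower}
\sum_{t<n}\tr(R\xi_t)+c_\infty\big(\tr\,\sigma-2\|\sqrt{\rho_n}-\sqrt\sigma\|_2\big)>\lambda .
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\val>\lambda$ if and only if, for some $n$, the relation $\Lambda$ has an eventually quasi-periodic path starting in $A_{n,\lambda}$.
\end{lemma}
\begin{proof}
Suppose that such a path starts at $\sigma$, and take a finite run as in (\ref{eq:lower}). By (P2), $\sigma$ and $\rho_n$ have purifications at distance $b=\|\sqrt{\rho_n}-\sqrt\sigma\|_2$. By Lemma~\ref{lem:runs}, there are isometries $W_t$ that produce a lossless run from the purification of $\sigma$. Apply the same isometries to the purification of $\rho_n$. The maps $VW_t$ are linear contractions, so the resulting vectors all have norm at least $\sqrt{\tr\,\sigma}-b$. Their squared norms are then at least $\tr\,\sigma-2b$. We obtain a continuation of the finite run whose payoff is at least the left-hand side of (\ref{eq:lower}).

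Conversely, let $\xi$ be a run from $\rin$ with $\pay(\xi)>\lambda$. Since $\tr\,\rho_t$ converges, all limit points of $(\rho_t,\rho_{t+1})$ lie in $\Lambda$. For every $\delta>0$, Theorem~\ref{thm:closing} gives an eventually quasi-periodic path in $\Lambda$ whose first element $\sigma$ is within $\delta$ of $\rho_n$ for arbitrarily large $n$. The square root is uniformly continuous on the positive operators of trace at most $1$. So the left-hand side of (\ref{eq:lower}) tends to $\pay(\xi)$ as $\delta\to0$ and $n\to\infty$.
\end{proof}

\medskip
\noindent\textbf{Algorithm 1.} The input is a process, an objective, and a rational $\eps>0$. Interleave the following computations, for all rationals $\lambda$ and all positive integers $\kappa,m,n$.
\begin{enumerate}
\item Run $\mathbf{Search}(\Gamma_{\kappa,m},\{Z:\tr(Z\rin)<\lambda\})$. If it halts, record $\lambda$ as an upper bound.
\item Run $\mathbf{Search}(\Lambda,A_{n,\lambda})$. If it halts, record $\lambda$ as a lower bound.
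\end{enumerate}
As soon as a recorded lower bound and a recorded upper bound differ by less than $\eps$, return them.

\begin{theorem}\label{thm:main}
For every process $P$ with algebraic entries and every rational $\eps>0$, the following hold.
\begin{enumerate}
\item For every objective, Algorithm~1 terminates and returns an interval of length less than $\eps$ that contains $\val$. In particular, the maximal and minimal probabilities of each outcome are computable.
\item From $P$ and $\eps$, one can compute a finite set of rational vectors within Hausdorff distance $\eps$ of $\Out(P)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:search} and~\ref{lem:sound} and Theorem~\ref{thm:complete}, a rational $\lambda$ is eventually recorded as an upper bound exactly when $\val<\lambda$. By Lemmas~\ref{lem:search} and~\ref{lem:lower}, it is eventually recorded as a lower bound exactly when $\val>\lambda$. This proves (1).

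For (2), let $h(a)=\max\{a\cdot o:o\in\Out(P)\}$ for $a$ in the Euclidean unit ball of $\R^{k+1}$. The elements of $\Out(P)$ are probability vectors. So $h$ is $1$-Lipschitz, and for rational $a$ the number $(h(a)+1)/2$ is the value of the objective with weights $(a_j+1)/2$. As $\Out(P)$ is closed and convex, the distance from a point $x$ to $\Out(P)$ equals $\max_{\|a\|\leq1}(a\cdot x-h(a))$. By (1), this distance can be computed to any precision, using a finite net of rational vectors $a$. Take a rational $\eps/4$-net of the probability simplex, estimate the distance of each of its points within $\eps/4$, and output those whose estimate is at most $\eps/2$.
\end{proof}

\subsection{The distance between unitary processes}

Security is often expressed as a small distance between a protocol and its specification; for quantum process algebra see~\cite{FY15}. We consider the operational distance, which is the best advantage of any distinguisher.

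A \emph{transducer} $T$ consists of a finite-dimensional memory $H_T$, a unit vector $\psi_T\in H_T$, and an isometry $V_T:H_T\otimes I\to H_T\otimes O$. An example is the recursive process
\[
A(\widetilde q)\stackrel{\mathrm{def}}{=}\mathsf c?r.\,U[\widetilde q,r].\,\mathsf d!r.\,A(\widetilde q)
\]
of the calculus qCCS used in~\cite{FDY14}, with $U$ unitary and $\widetilde q$ in a given pure state. For transducers $T_0,T_1$ with the same $I$ and $O$, define
\[
d(T_0,T_1)=\sup\tfrac12\|\omega^0_n-\omega^1_n\|_1 .
\]
Here $\omega^b_n$ is the state of the environment after $n$ rounds with $T_b$, and the supremum is over all $n$ and all environments.

\begin{corollary}\label{cor:distance}
For transducers with algebraic entries, $d(T_0,T_1)$ is computable to any precision.
\end{corollary}
\begin{proof}
Form a process with memory $H_{T_0}\oplus H_{T_1}$ and initial vector $(\psi_{T_0}\oplus\psi_{T_1})/\sqrt2$. Its input space is $I\oplus\C^2$, where the two new basis vectors $g_0,g_1$ are guesses. Its dilation is $V_{T_0}\oplus V_{T_1}$ on inputs from $I$, and zero on guesses. With $\Pi_b$ the projector onto $H_{T_b}$, let
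\[
R_1=\sum_b\Pi_b\otimes\proj{g_b},\qquad R_2=\sum_b\Pi_{1-b}\otimes\proj{g_b}.
\]
All these operators are block diagonal in $b$. Hence $o_1$ is the probability of guessing a uniformly random $b$ correctly, for a party that interacts with $T_b$ and decides by a measurement in each round whether to continue or to guess.

A guess made within $n$ rounds can be postponed until after round $n$, by storing it and sending dummy inputs. By the Holevo--Helstrom theorem~\cite{Wa18}, the supremum of $o_1$ is therefore $(1+d(T_0,T_1))/2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Limits of computability}

\subsection{Private operations}

Fix a trace-preserving super-operator $\cN:\cL(X)\to\cL(Y)$ between finite-dimensional spaces, with algebraic entries. An \emph{$\cN$-process} has a pure initial state, and performs each round in three steps:
\begin{enumerate}
\item it applies an isometry $V_1:H\otimes I\to G\otimes X^{\otimes l}$;
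\item it applies $\cN^{\otimes l}$ to $X^{\otimes l}$;
\item it halts according to positive operators $R_j$ on $G\otimes Y^{\otimes l}$, or continues according to a contraction $V_2:G\otimes Y^{\otimes l}\to H\otimes O$, where $V_2^\dag V_2+\sum_jR_j=\one$.
\end{enumerate}
The environment receives $O$ as before, but it does not receive the system discarded by $\cN$.

We use the following theorem~\cite{CL89,MHC03}. For a probabilistic automaton with rational transition probabilities, let $p(w)$ be the probability of accepting the word $w$, and let $p^*=\sup_wp(w)$. For each fixed $0<\eps<1/2$, no algorithm distinguishes the automata with $p^*>1-\eps$ from those with $p^*\leq\eps$. Our reduction restarts a simulation whenever it fails, a device familiar from space-bounded proof systems~\cite{CL89,Ya12}. We must also make sure that a quantum environment cannot exploit interference between different attempts.

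\begin{theorem}\label{thm:dichotomy}
If $\cN$ can be written with a single Kraus operator, then the outcome set of an $\cN$-process with algebraic entries is computable to any precision. Otherwise, for each $\delta<1/2$, no algorithm computes the supremum of $o_1$ for such processes within additive error $\delta$.
\end{theorem}
\begin{proof}
If $\cN$ has the single Kraus operator $N$, then $V_2N^{\otimes l}V_1$ is a dilation of a process in the sense of Definition~\ref{def:process}, and Theorem~\ref{thm:main} applies.

Otherwise $\cN$ has a representation by at least two linearly independent Kraus operators, with algebraic entries. Take a probabilistic automaton with states $S$, initial state $s_0$, alphabet $\Sigma$ and transition probabilities $P_a(s,s')$. We construct an $\cN$-process for which the supremum of $o_1$ is $p^*$.

\emph{Construction.} Let $H$ have basis $S\cup\{\bot\}$, with initial vector $\ket\bot$, and let $I$ have basis $\Sigma\cup\{\#\}$. Let $H'$ be $H$ extended by two basis vectors $\acc$ and $\rej$. Define operators $M_j:H\otimes I\to H'$, indexed by a set $J$ of \emph{labels}, as follows:
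\begin{align*}
M_{(\bot,a)}&=\ket{s_0}\bra{\bot,a}&&(a\in\Sigma\cup\{\#\}),\\
M_{(s,a,s')}&=\sqrt{P_a(s,s')}\,\ket{s'}\bra{s,a}&&(s,s'\in S,\ a\in\Sigma),\\
M_{(s,\#)}&=\ket{f(s)}\bra{s,\#}&&(s\in S).
\end{align*}
Here $f(s)=\acc$ if $s$ is accepting, and $f(s)=\rej$ otherwise. Then $\sum_jM_j^\dag M_j=\one$. We call the labels $(\bot,a)$ \emph{start labels}.

Choose $l$ with $2^l\geq|J|$. The isometry $V_1$ appends a maximally entangled state, and $\cN^{\otimes l}$ is applied to one half of it. Let $Q$ be the resulting bipartite system. Together with the discarded system, it is in a pure state $\sum_j\ket{n_j}\ket j$. The vectors $n_j\in Q$ are linearly independent, because the Kraus operators of $\cN^{\otimes l}$ are. There are at least $|J|$ of them, so we may regard $J$ as a subset of their index set. Choose vectors $e_j\in Q$ with $\langle e_j|n_{j'}\rangle=\delta_{jj'}$, and a rational $\eta>0$ so small that
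\[
L=\eta\sum_{j\in J}M_j\otimes\bra{e_j}\ :\ H\otimes I\otimes Q\to H'
\]
is a contraction. For $x\in H\otimes I$ we have
\begin{equation}\label{eq:record}
L\Big(x\otimes\sum_j\ket{n_j}\ket j\Big)=\eta\sum_{j\in J}M_jx\otimes\ket j .
\end{equation}
Let $O=\C\ket\ok\oplus(H\otimes I\otimes Q)$, and let $\Pi$ project $H'$ onto $H$. Put
\[
V_2y=\Pi Ly\otimes\ket\ok+\ket\bot\otimes\sqrt{\one-L^\dag L}\,y,\qquad R_1=L^\dag\proj\acc L,\qquad R_2=L^\dag\proj\rej L .
\]
Then $V_2^\dag V_2+R_1+R_2=\one$, and all entries are algebraic and can be computed. By (\ref{eq:record}), a round succeeds with probability $\eta^2$. In that case it performs one step and records its label in the discarded system. Otherwise the memory returns to $\bot$.

\emph{Lower bound.} Fix a word $w$. The environment sends the letters of $\#w\#$, measures after each round whether the output is $\ok$, and starts again if it is not. Each attempt halts with probability $\eta^{2(|w|+2)}>0$, and conditionally on halting it accepts with probability $p(w)$. Hence $o_1=p(w)$.

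\emph{Upper bound.} Take any environment. Let $\Psi_u$ be the joint vector of the memory, the environment and all discarded systems before round $u$. Consider the $\acc$ and $\rej$ components produced by $L$ in round $t$. A memory component in the span of $S$ can arise only through $L$. We can therefore apply (\ref{eq:record}) repeatedly, going back to the last round $u$ that began with memory $\bot$. This expresses the two components as a sum of terms
\[
\eta^{t-u+1}\sqrt{\Pr(\pi\mid w)}\ \ket{f(s)}\otimes\varphi_{u,a,w}\otimes\ket{j_u\cdots j_t}.
\]
Here $j_u=(\bot,a)$, the labels $j_{u+1},\dots,j_{t-1}$ describe a path $\pi$ of the automaton from $s_0$ to $s$ on the word $w$, and $j_t=(s,\#)$. The vector $\varphi_{u,a,w}$ belongs to the environment and the systems discarded before round $u$. It is obtained from $\bra\bot\Psi_u$ by applying the environment's isometries, projecting the inputs onto the letters of $aw\#$, and supplying the outputs $\ok$. In particular, it does not depend on $\pi$.

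The terms are pairwise orthogonal. Two terms with the same $u$ have different strings of labels. For two terms with $u<u'$, the system discarded in round $u'$ holds a start label in the second term and a different kind of label in the first. Consequently, the probabilities of outcomes $1$ and $2$ in round $t$ are
\[
\sum_w\alpha_{t,w}\,p(w)\qquad\text{and}\qquad\sum_w\alpha_{t,w}\,(1-p(w)),
\]
with the same coefficients $\alpha_{t,w}\geq0$. Summing over $t$ gives $o_1\leq p^*(o_1+o_2)\leq p^*$.

So the supremum of $o_1$ is $p^*$. An approximation within $\delta$ would contradict the quoted theorem for $\eps<1/2-\delta$.
\end{proof}

\subsection{Exact thresholds}

The Positivity problem asks whether all terms of a given rational linear recurrence sequence are nonnegative. It is tied to hard questions in Diophantine approximation~\cite{OW14}. Replacing approximation by exact comparison in Theorem~\ref{thm:main} would solve it.

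\begin{prop}\label{prop:positivity}
The Positivity problem reduces to deciding whether $\val\leq1/2$.
\end{prop}
\begin{proof}
Write the sequence as $u_t=a^{\mathsf T}M^tb$, with $a$, $b$ and $M$ rational. Let $\psi$ be the unit vector proportional to $(1,b)$, and put
\[
K=\eta\begin{pmatrix}1&0\\0&M\end{pmatrix},\qquad X=-\eta\begin{pmatrix}0&a^{\mathsf T}\\a&0\end{pmatrix},
\]
where the rational $\eta>0$ is so small that both matrices have norm less than $1$. Then $x_t=\bra{K^t\psi}X\ket{K^t\psi}$ is a positive multiple of $-u_t$. Take initial vector $\psi$, inputs $\go$ and $\stp$, and
\[
\cB(\xi)=K\bra\go\xi\ket\go K^\dag,\qquad R_{1,2}=\tfrac12\big(\one-\cB^*(\one)\big)\pm\tfrac12X\otimes\proj\stp .
\]
Let $c_1=1$ and $c_2=c_\infty=0$. Every run halts with probability $1$. As in Example~\ref{exm:qutrit}, $\bra\stp\xi_t\ket\stp=s_t\proj{K^t\psi}$ for some $s_t\geq0$, so the payoff is $\frac12+\frac12\sum_ts_tx_t$. Stopping in a fixed round $t$ gives $\frac12+\frac12x_t$. Hence $\val\leq1/2$ if and only if $u_t\geq0$ for all $t$.
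\end{proof}

\section{Conclusion and further work}

We have shown that quantitative model checking of finite-memory quantum processes is computable against environments that hold a purification, with no bound on their memory or on the number of rounds. These processes extend both Markov decision processes and quantum Markov chains. The undecidability met in earlier quantum decision models is thus tied to information being discarded out of the adversary's reach: any one private operation of that kind suffices to cause it. In the absence of such operations the dynamics is convex, and quasi-periodic invariants capture its behaviour in the long run.

Three questions remain. The first is the complexity of approximating $\val$, on which our termination proof gives no explicit bound. The second is whether exact comparison with a threshold is undecidable, or only as hard as problems on linear recurrences; Proposition~\ref{prop:positivity} gives a lower bound. The third concerns protocols that draw fresh private randomness in every round. Theorem~\ref{thm:dichotomy} rules out a general algorithm for them, so it would be useful to identify classes of such protocols for which the purifying environment gives a tight bound.

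\end{document}
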